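\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\pg}[1]{\medskip\noindent{\bf (#1)}\hspace{.1cm}}
\newcommand{\hres}{\mathscr H}
\newcommand{\an}{^{\rm an}}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\DD}{\mathbb D}
\newcommand{\dlog}{\operatorname{dlog}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Berkovich spaces, K\"ahler seminorms,\\ polydiscs and divisorial points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\noindent{\bf Abstract.} Temkin has attached to every differential pluriform $\omega$ on a Berkovich space $X$ an upper semicontinuous function $\|\omega\|$, its geometric K\"ahler seminorm. If $X$ is quasi-smooth, $\omega$ is pluricanonical and the residue characteristic is zero, his results show that this function is determined by its values at divisorial points. His method needs good formal models, which are not known to exist in positive residue characteristic.

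\medskip
We prove that divisorial points determine $\|\omega\|$ for every pluriform on a quasi-smooth space, in every dimension and every residue characteristic. Neither resolution of singularities nor alterations are used. We show that the seminorm at a point is realized exactly by an {\em open polydisc} defined over a spherically complete field, and we bring this polydisc down to the ground field by model completeness.

\medskip
There are three consequences.

$\bullet$ The maximum of $\|\omega\|$ is the best constant in the Schwarz lemma for maps from polydiscs to $X$.

$\bullet$ In every characteristic, the lower limit of the divisorial log discrepancies at a real valuation is given by a Jacobian formula.

$\bullet$ In a smooth proper family, the maximum of $\|\omega\|$ on the fibres is a continuous function on the base.
}

\section*{Introduction}

This article concerns the size of a differential form at a point of a Berkovich space. At a divisorial point, the size can be read off a model, essentially as an order of vanishing. Two methods are in use to define it at the other points.

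\begin{itemize}
\item[A)] One can approximate. Jonsson and Musta\c t\u a define in this way the log discrepancy of a real valuation (\cite{jm}). So do Musta\c t\u a and Nicaise for the weight of a pluricanonical form (\cite{mn}, after Kontsevich and Soibelman \cite{ks}). To reach all points, these constructions use resolution of singularities.

\item[B)] One can give an intrinsic formula. Temkin's {\em K\"ahler seminorm} is the largest seminorm on differentials such that $\|df\|\leq|f|$ for all $f$ (\cite{tem}). Canton's log discrepancy in characteristic $p$ is defined by means of $p^{-e}$-linear maps (\cite{can}). These definitions need no model.
\end{itemize}

The problem is to decide whether the intrinsic functions can be recovered from divisorial points. For the K\"ahler seminorm, one asks whether
$$\|\omega\|_x=\limsup_{y\to x,\ y\ {\rm divisorial}}\|\omega\|_y.\eqno(*)$$
The closest earlier results are the following.

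\begin{itemize}
\item[1)] In residue characteristic zero, Temkin proves that the maximality locus of a non-zero pluricanonical form is a piecewise linear subspace (\cite{tem}, \S 8). Applied to small compact domains, this gives $(*)$ for such forms. He points out that the restriction on the characteristic seems unavoidable with the available techniques. In positive residue characteristic his description of the maximality locus needs a semistable model.

\item[2)] Over a trivially valued field of characteristic zero, Mauri, Mazzon and Stevenson compare Temkin's seminorm with the log discrepancy (\cite{mms}, \S 5).

\item[3)] In characteristic $p$, Canton proves that his log discrepancy agrees with that of \cite{jm}, assuming that log resolutions exist (\cite{can}, Main Theorem).
\end{itemize}

\noindent{\bf Remarks}

\medskip
$\bullet$ The density of divisorial points does not imply $(*)$, because $\|\omega\|$ is only upper semicontinuous. On the unit disc, $\|dT\|$ is the radius function, and the Gauss point is a limit of divisorial points of arbitrarily small radius.

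$\bullet$ Alterations do not directly help. Pulling a form back along a wildly ramified cover lowers its seminorm by a factor which varies from point to point.

\medskip
\noindent{\bf The content of this article}

We prove $(*)$ for all pluriforms on all quasi-smooth spaces, with no restriction on the dimension or on the characteristic, and we give some applications. We do {\em not} prove that the maximum of $\|\omega\|$ is attained at a divisorial point. In particular, we leave open the question of whether the maximality locus is piecewise linear in positive residue characteristic.

\subsection*{Vocabulary and conventions}

{\em Parameters.} We fix a complete non-Archimedean field $k$ and a subgroup $\Gamma$ of $\RR_+^*$ with $\Gamma\cdot|k^*|\neq\{1\}$, and we work with $\Gamma$-strict spaces. A point is {\em $\Gamma$-divisorial} if it is an Abhyankar point whose value group lies in $\sqrt{\Gamma\cdot|k^*|}$; see (0.4). For $\Gamma=\{1\}$ these are the usual notions of strictly analytic space and of divisorial point.

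\medskip
{\em Pluriforms.} A pluriform is a section of ${\rm Sym}^l(\bigwedge^q\Omega)$ for some $l,q\geq1$. The notation $\|\omega\|_x$ always refers to the {\em geometric} K\"ahler seminorm, computed after extending scalars to a completed algebraic closure of $k$. This is the version for which Temkin studies maximality loci. We make no claim about the non-geometric version over a field with wild extensions.

\medskip
{\em Polydiscs.} If $\psi$ is a morphism from a polydisc with coordinates $T_1,\ldots,T_s$, we write $|\psi^*\omega(0)|$ for the largest absolute value of a coefficient of $\psi^*\omega$ at the origin, in the basis built from the $dT_i$.

\subsection*{Approximation by divisorial points}

Our main result is the following form of $(*)$.

\medskip
{\bf Theorem 4.2.} {\em Let $X$ be a quasi-smooth, $\Gamma$-strict $k$-analytic space, let $x\in X$, let $\omega_1,\ldots,\omega_r$ be pluriforms on $X$, and let $\epsilon>0$. Every $\Gamma$-strict analytic domain of $X$ containing $x$ contains a $\Gamma$-divisorial point $y$ such that
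$$\bigl|\,\|\omega_i\|_y-\|\omega_i\|_x\,\bigr|<\epsilon\quad\text{for all }i.$$}

It is deduced from an exact statement, for which smoothness is not needed.

\medskip
{\bf Theorem 2.3.} {\em Assume that $k$ is algebraically closed and non-trivially valued. Let $x$ be a point of a $k$-affinoid space $X$, and let $L$ be a spherically complete extension of $\hres(x)$ with $|L^*|=\RR^*_+$. There is an injective morphism $\phi$ from an open unit polydisc over $L$ to $X_L$, whose image lies over $x$, such that $|\phi^*\omega(0)|=\|\omega\|_x$ for every pluriform $\omega$ on $X$.}

\medskip
Some comments are in order.

\medskip
$\bullet$ For a point of the affine line, $\phi$ is Dwork's generic disc (\cite{dw}). For the divisorial point attached to a component of a smooth model, one can take for $\phi$ a residue class. Theorem 2.3 provides such a polydisc at every point, even where local uniformization is unknown.

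$\bullet$ One cannot ask for equality in Theorem 4.2: the radius of a point of the disc need not be the radius of a divisorial point.

\medskip
The proof has three steps. By duality, the seminorm at $x$ is computed by finitely many derivations $\partial:\hres(x)\to L$ with $|\partial f|\leq|f|$.

We then integrate these derivations into a Taylor expansion with bounded coefficients. In residue characteristic $p$ the exponential series is of no use, so we proceed order by order, as one does for derivations of smooth algebras (\cite{mat}). The obstructions lie in ${\rm Ext}^1$ of the cotangent complex of $\hres(x)^\circ$ over $k^\circ$, with values in $L^\circ$. By a theorem of Gabber and Ramero this complex is a torsion-free module, and the Hahn--Banach theorem then kills the obstructions. This gives Theorem 2.3.

The resulting polydisc lies entirely over $x$, so it does not yet produce a new point of $X$. We shrink it slightly and truncate the series defining it. This gives a solution over $L$ of a finite system of inequalities with coefficients in $k$. By model completeness the system has a solution over $k$, which Newton's method turns into a map from a closed polydisc to $X$. The point $y$ is the image of the Gauss point. The reduction to an algebraic situation, which makes the model theory of valued fields applicable, is taken from Ducros \cite{duc}.

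\subsection*{Applications}

The first application describes the maximum of the seminorm in terms of classical rigid geometry. For pluricanonical forms the right-hand side below is an analogue of the extremal problem defining Eisenman's intrinsic volume (\cite{eis}).

\medskip
{\bf Theorem 4.3.} {\em Assume that $k$ is algebraically closed and non-trivially valued. Let $\omega$ be a pluriform on a non-empty, compact, quasi-smooth, strictly $k$-analytic space $X$. Then
$$\max_{x\in X}\|\omega\|_x=\sup_\psi|\psi^*\omega(0)|,$$
where $\psi$ runs through the $k$-morphisms from closed unit polydiscs to $X$. If $X$ is of pure dimension $n$ and $\omega$ is pluricanonical, polydiscs of dimension $n$ suffice.}

\medskip
The second, Theorem 5.2, compares methods A) and B) for log discrepancies, without resolution. On affine space over an algebraically closed field of any characteristic, it reads
$$\liminf_{w\to v,\ w\ {\rm divisorial}}A(w)=\sup_{f_1,\ldots,f_n}\ \bigl(v(f_1\cdots f_n)-v({\rm Jac}(f_1,\ldots,f_n))\bigr),$$
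the supremum being taken over the rational functions with non-zero Jacobian.

The third, Theorem 5.4, states that the maximum of $\|\omega\|$ on the fibres of a smooth proper family is continuous on the analytification of the base. This holds although $\|\omega\|$ itself is in general discontinuous.

\setcounter{section}{-1}
\section{Reminders, notation, preliminaries}

We collect here the results from the literature on which the proofs rely.

\subsection*{Valued fields}

\pg{0.1} A {\em valued field} is a field $K$ with a real-valued ultrametric absolute value. Its valuation ring is $K^\circ$ and its residue field is $\widetilde K$. For an extension $K/F$ of valued fields we set
$$d(K/F)={\rm tr.deg}(\widetilde K/\widetilde F)+\dim_\QQ\bigl(\QQ\otimes(|K^*|/|F^*|)\bigr).$$
This number is additive in towers, is insensitive to completion, and is at most ${\rm tr.deg}(K/F)$.

\pg{0.2} All norms are ultrametric. We call a valued field {\em full} if it is spherically complete and its value group is $\RR_+^*$. Every valued field has a full extension. We shall use three facts.

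\medskip
a) Let $L$ be a full extension of $K$. A $K$-linear map of norm $\leq 1$ from a subspace of a normed $K$-vector space to $L$ extends to the whole space, with norm $\leq1$. This is Ingleton's Hahn--Banach theorem (\cite{ing}; \cite{vr}, chap.~4).

b) A finite-dimensional normed space over a full field has an orthonormal basis (\cite{bgr}, 2.4.4).

c) Let $0<t<1$. A finite-dimensional normed space over a complete field is complete and has a {\em $t$-orthogonal} basis $(e_j)$, that is, one for which $\|\sum a_je_j\|\geq t\max|a_j|\,\|e_j\|$ (\cite{bgr}, 2.3.3 and 2.6.2).

\pg{0.3} Let $F$ be an algebraically closed, non-trivially valued field, and let $K$ be any valued extension of $F$.

\medskip
a) {\em Robinson's theorem} (\cite{rob}). If a finite system of inequalities $|P|\leq|Q|$ or $|P|<|Q|$ between polynomials over $F$ has a solution in $K$, then it has a solution in $F$.

b) {\em The theorem of Gabber and Ramero} (\cite{gr}, th.~6.5.8~(ii) and th.~6.5.20). The cotangent complex $\mathbb L_{K^\circ/F^\circ}$ has homology only in degree $0$, and the $K^\circ$-module $\Omega_{K^\circ/F^\circ}$ is torsion-free.

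\subsection*{Analytic geometry}

\pg{0.4} Analytic spaces are those of Berkovich (\cite{ber1}, \cite{ber2}). We write $\DD^s_k$ for the closed unit polydisc of dimension $s$ and $k\langle T\rangle$ for its algebra, endowed with the Gauss norm.

The $\Gamma$-strict spaces are those modelled on closed analytic subspaces of polydiscs with radii in $\Gamma$. We use the following properties (\cite{duc}, \S 0). An open subset of a $\Gamma$-strict space is $\Gamma$-strict. A point of a $\Gamma$-strict affinoid space $V$ has a basis of $\Gamma$-strict affinoid neighbourhoods. There is a finite family $\gamma=(\gamma_1,\ldots,\gamma_g)$ of elements of $\Gamma$, independent modulo $\sqrt{|k^*|}$, such that the field $k_\gamma$ is non-trivially valued and $V_{k_\gamma}$ is strictly affinoid. Here $k_\gamma$ is the completion of $k(u_1,\ldots,u_g)$ for the Gauss norm of polyradius $\gamma$.

For a point $y$ of a $k$-analytic space $X$ one has $d(\hres(y)/k)\leq\dim_yX$. We say that $y$ is {\em $\Gamma$-divisorial} if equality holds and $|\hres(y)^*|\subset\sqrt{\Gamma\cdot|k^*|}$. If $\Gamma=\{1\}$ we say {\em divisorial}. This then means that the residue field of $\hres(y)$ has transcendence degree $\dim_yX$ over $\widetilde k$.

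\pg{0.5} A {\em chart} of relative dimension $n$ over a ring $B$ is a scheme
$$U={\rm Spec}\;B[Z_1,\ldots,Z_N]/(F_1,\ldots,F_e),\qquad N=n+e,$$
given with this presentation, on which
$$\Delta=\det(\partial F_i/\partial Z_{n+j})_{1\leq i,j\leq e}$$
is invertible. The forms $dZ_1,\ldots,dZ_n$ are then a basis of $\Omega_{U/B}$. A smooth $B$-scheme is covered by charts. One obtains another chart by multiplying the $Z_i$ or the $F_i$ by units of $B$, or by adjoining a regular function $h$ as a new coordinate, with the equation $Z_{N+1}-h$.

When $B=k$, we denote by $U^\circ$ the affinoid domain of $U\an$ on which all the $|Z_i|$ are $\leq1$.

\pg{0.6} {\bf Lemma.} {\em Assume that $|k^*|\neq\{1\}$. Every point $x$ of a quasi-smooth, strictly $k$-analytic space lies in an affinoid domain isomorphic to $U^\circ$ for some chart $U$ over $k$.}

\medskip
{\em Proof.} We may assume that the space is strictly affinoid. By the algebraization lemma of \cite{duc}, \S 0, the point $x$ has a strictly affinoid neighbourhood $V$ which is an affinoid domain of $\mathscr X\an$ for some smooth affine $k$-variety $\mathscr X$.

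Choose generators $a_j$ of $\mathscr O(\mathscr X)$ such that $V$ lies in the affinoid domain $W=\{|a_j|\leq1\}$. By the Gerritzen--Grauert theorem (\cite{bgr}, 7.3.5), $V$ contains a rational domain of $W$ containing $x$. It is defined by inequalities $|g_i|\leq|h|$, where $h$ and the $g_i$ have no common zero on $W$. A small perturbation of these functions does not change the domain, so we may take them in $\mathscr O(\mathscr X)$.

Choose an open chart $U$ of $\mathscr X$ such that $x\in U\an$ and $h$ is invertible on $U$. Rescale its coordinates so that they have absolute value $\leq1$ at $x$, and adjoin the $a_j$ and the $g_i/h$ as new coordinates. Then $x\in U^\circ\subset V$.~$\Box$

\subsection*{The K\"ahler seminorm}

\pg{0.7} Let $K/F$ be an extension of valued fields. A {\em pluriform of $K/F$} is an element of ${\rm Sym}^l(\bigwedge^q\Omega_{K/F})$, and its {\em weight} is $m=lq$. It is a finite sum of {\em decomposable terms}
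$$a\prod_{i=1}^l(db_{i1}\wedge\cdots\wedge db_{iq}).$$
The {\em size} of such a term is $|a|\prod|b_{ij}|$. The K\"ahler seminorm $\|\omega\|$ is the infimum, over all such expressions of $\omega$, of the largest size of a term (\cite{tem}, \S 4). In other words, it is induced on the symmetric and exterior powers by the seminorm of $\Omega_{K/F}$.

An $F$-derivation $\partial$ from $K$ to a normed $K$-vector space is {\em contracting} if $\|\partial f\|\leq|f|$ for all $f$. The separated completion $\widehat\Omega_{K/F}$ is the target of the universal contracting derivation with values in a Banach space, and $\|\omega\|$ can be computed in ${\rm Sym}^l(\bigwedge^q\widehat\Omega_{K/F})$.

\pg{0.7.1} Let $F_0\subset K_0$ be dense subfields of $F$ and $K$ respectively. A contracting $F_0$-derivation from $K_0$ to a Banach space extends uniquely to a contracting $F$-derivation of $K$. Hence $\widehat\Omega_{K_0/F_0}=\widehat\Omega_{K/F}$, and a pluriform of $K_0/F_0$ has the same seminorm as its image in the pluriforms of $K/F$ (see also \cite{tem}, \S 5).

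\pg{0.7.2} Let $L$ be a valued extension of $K$, and let $\partial=(\partial_1,\ldots,\partial_s)$ be a family of contracting $F$-derivations from $K$ to $L$. It defines a $K$-linear map $\Omega_{K/F}\to L^s$. We denote by $\omega(\partial)$ the image of $\omega$ in ${\rm Sym}^l(\bigwedge^qL^s)$, and by $|\omega(\partial)|$ the largest absolute value of its coordinates in the standard basis. Looking at decomposable terms, one sees that
$$|\omega(\partial)|\leq\|\omega\|.$$

\pg{0.8} Let $\omega$ be a pluriform on a $k$-analytic space $X$ and let $x\in X$.

If $k$ is algebraically closed, $\|\omega\|_x$ is the seminorm of the image of $\omega$ in ${\rm Sym}^l(\bigwedge^q\widehat\Omega_{\hres(x)/k})$. Temkin shows that this agrees with his sheaf-theoretic definition, and that $x\mapsto\|\omega\|_x$ is upper semicontinuous (\cite{tem}, \S 6).

In general we set $\|\omega\|_x=\|\omega\|_{\bar x}$, where $\bar x$ is a point above $x$ over a completed algebraic closure $\widehat{k^a}$ of $k$. These points are all conjugate, so the choice does not matter. The function $\|\omega\|$ is again upper semicontinuous, because $X_{\widehat{k^a}}\to X$ is closed.

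\pg{0.9} {\em The Schwarz inequality.} Assume that $k$ is algebraically closed. Let $\psi:\DD^s_k\to X$ be a morphism and let $y$ be the image of the Gauss point. The derivations $\partial/\partial T_i$ do not increase the Gauss norm, so they are contracting on the completed fraction field of $k\langle T\rangle$. Restricting them to $\hres(y)$ and applying (0.7.2), we find that all coefficients of $\psi^*\omega$ have Gauss norm at most $\|\omega\|_y$. In particular,
$$|\psi^*\omega(0)|\leq\|\omega\|_y.$$

\section{Contracting derivations}

\pg{1.1} In (1.1)--(1.3) the field $k$ is algebraically closed, $x$ is a point of a $k$-analytic space, and $K=\hres(x)$. The field $K$ has a dense subfield which is finitely generated over $k$. The differentials of the generators span a dense, finite-dimensional subspace of $\widehat\Omega_{K/k}$, which is closed by (0.2)~c). Thus $\widehat\Omega_{K/k}$ has finite dimension, and we call this dimension $s$.

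\pg{1.2} {\bf Lemma.} {\em Let $0<t<1$. There exist $k$-derivations $D_1,\ldots,D_s$ of $K$ and positive real numbers $r_1,\ldots,r_s$ with the following properties.

\medskip
1) One has $r_j|D_jf|\leq|f|$ for all $j$ and all $f\in K$.

2) Let $\lambda_1,\ldots,\lambda_s$ be elements of a valued extension of $K$ with $|\lambda_j|=r_j$, and set $\partial=(\lambda_jD_j)_j$. Then $|\omega(\partial)|\geq t^m\|\omega\|$ for every pluriform $\omega$ of $K/k$ of weight $m$.}

\medskip
{\em Proof.} Choose a $t$-orthogonal basis $(e_j)$ of $\widehat\Omega_{K/k}$. Define $D_j$ by $df=\sum D_j(f)e_j$, and set $r_j=t\|e_j\|$. Then $r_j|D_jf|\leq\|df\|\leq|f|$, which is 1).

Expand the image of $\omega$ as $\sum c_Je_J$ in the standard basis built from the $e_j$. Each $e_J$ involves $m$ of the $e_j$, counted with repetition. Denote by $\rho_J$ the product of their norms, and by $\lambda_J$ the product of the corresponding $\lambda_j$. The coordinates of $\omega(\partial)$ are the $c_J\lambda_J$, so
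$$|\omega(\partial)|=t^m\max_J|c_J|\rho_J\geq t^m\|\omega\|.\qquad\Box$$

\pg{1.3} {\bf Proposition.} {\em Let $L$ be a full extension of $K$. There is a family $\partial=(\partial_1,\ldots,\partial_s)$ of contracting $k$-derivations from $K$ to $L$ such that $|\omega(\partial)|=\|\omega\|$ for every pluriform $\omega$ of $K/k$.}

\medskip
{\em Proof.} The $L$-vector space ${\rm Hom}_K(\widehat\Omega_{K/k},L)$ has dimension $s$. Its unit ball for the operator norm is the module of contracting derivations from $K$ to $L$. By (0.2)~b) this module has a basis $\partial=(\partial_1,\ldots,\partial_s)$ over $L^\circ$.

Any finite family $\partial'$ of contracting derivations from $K$ to $L$ is obtained from $\partial$ by a matrix with entries in $L^\circ$. Hence $|\omega(\partial')|\leq|\omega(\partial)|$. By Lemma 1.2 we get $t^m\|\omega\|\leq|\omega(\partial)|$ for all $t<1$, and (0.7.2) gives the opposite inequality.~$\Box$

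\pg{1.4} {\bf Proposition.} {\em Let $k$ be arbitrary, let $x$ be a point of a $k$-affinoid space $X$, and let $C$ be a complete, algebraically closed extension of $k$.

\medskip
1) For every $x'\in X_C$ above $x$ and every pluriform $\omega$ on $X$, one has $\|\omega\|_{x'}\leq\|\omega\|_x$.

2) There is a point $x'$ above $x$ for which equality holds for all $\omega$.}

\medskip
{\em Proof.} Since $C$ contains $\widehat{k^a}$, we may assume that $k$ is algebraically closed. A decomposable term over $\hres(x)$ gives one of the same size over $\hres(x')$, whence 1).

Over an algebraically closed field every point is universal, by a theorem of Poineau (\cite{poi}, cor.~3.14). This means that the tensor norm on $\hres(x)\widehat\otimes_kC$ is multiplicative. It defines a point $x'$ above $x$, and $\hres(x')$ is the completed fraction field of this algebra.

Let $D_j$ and $r_j$ be as in Lemma 1.2. The $C$-derivation $D_j\otimes1$ has norm at most $r_j^{-1}$ for the tensor norm. By the quotient rule it extends to $\hres(x')$ with the same bound. Choose the $\lambda_j$ in a valued extension of $\hres(x')$. By (0.7.2) and Lemma 1.2 we get $\|\omega\|_{x'}\geq t^m\|\omega\|_x$. This holds for all $t<1$, whence 2).~$\Box$

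\section{The open polydisc attached to a point}

Throughout this section, $k$ is algebraically closed and non-trivially valued.

\subsection*{Integration of contracting derivations}

The next lemma is a classical property of maximal valuation rings. We give its short proof.

\pg{2.1} {\bf Lemma.} {\em Let $L$ be a full extension of a valued field $K$, and let $M$ be a torsion-free $K^\circ$-module. Then ${\rm Ext}^1_{K^\circ}(M,L^\circ)=0$.}

\medskip
{\em Proof.} Write $M=P/R$ with $P$ free. We must extend a given linear map $u:R\to L^\circ$ to $P$. Give $P\otimes K$ the maximum norm attached to a basis of $P$. Since $M$ is torsion-free, $R=P\cap(R\otimes K)$.

If $w$ is a non-zero element of $R\otimes K$, then $\|w\|=|a|$ for some $a\in K^*$, and $w/a$ belongs to $R$. Therefore $u\otimes K:R\otimes K\to L$ has norm $\leq1$. By (0.2)~a) it extends to a map $P\otimes K\to L$ of norm $\leq1$, which sends $P$ into $L^\circ$.~$\Box$

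\pg{2.2} {\bf Theorem.} {\em Let $K$ be a valued extension of $k$, let $L$ be a full extension of $K$, and let $\partial_1,\ldots,\partial_s$ be contracting $k$-derivations from $K$ to $L$. There is a homomorphism of $k$-algebras $\Phi:K\to L[[T_1,\ldots,T_s]]$ such that, for every $f\in K$,
$$\Phi(f)\equiv f+\sum_i\partial_i(f)T_i\pmod{(T)^2}$$
and all coefficients of $\Phi(f)$ have absolute value at most $|f|$.}

\medskip
{\em Proof.} Set $R_j=L^\circ[T]/(T)^j$. The $\partial_i$ send $K^\circ$ into $L^\circ$, so the displayed formula defines a homomorphism of $k^\circ$-algebras $\Phi_2:K^\circ\to R_2$.

Assume that it has been lifted to $\Phi_j:K^\circ\to R_j$. The kernel $I$ of $R_{j+1}\to R_j$ has square zero and is killed by the $T_i$. As a $K^\circ$-module through $\Phi_j$, it is thus a finite sum of copies of $L^\circ$ with its natural structure. The obstruction to lifting $\Phi_j$ to $R_{j+1}$ lies in ${\rm Ext}^1_{K^\circ}(\mathbb L_{K^\circ/k^\circ},I)$ (\cite{ill}, III.2.2). By (0.3)~b) this group is ${\rm Ext}^1_{K^\circ}(\Omega_{K^\circ/k^\circ},I)$, with $\Omega_{K^\circ/k^\circ}$ torsion-free. It vanishes by Lemma 2.1.

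In the limit we get a homomorphism of $k^\circ$-algebras $K^\circ\to L^\circ[[T]]$. As $K=K^\circ\otimes_{k^\circ}k$, it extends to $\Phi:K\to L[[T]]$, with the required terms of degree $\leq1$. If $c\in k$ and $|c|>|f|$, then $f/c\in K^\circ$, so the coefficients of $\Phi(f)$ are bounded by $|c|$. Since $|k^*|$ is dense in $\RR^*_+$, they are bounded by $|f|$.~$\Box$

\subsection*{Construction of the polydisc}

\pg{2.3} {\bf Theorem.} {\em Let $x$ be a point of a $k$-affinoid space $X$, let $s$ be the dimension of $\widehat\Omega_{\hres(x)/k}$, and let $L$ be a full extension of $\hres(x)$. There is a morphism $\phi$ from the open unit polydisc of dimension $s$ over $L$ to $X_L$ with the following properties.

\medskip
1) For every analytic function $f$ on $X$, the series $\phi^*f$ has constant term $f(x)$, and all its coefficients are bounded by $|f(x)|$. The image of $\phi$ lies over $x$.

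2) For every pluriform $\omega$ on $X$, one has $|\phi^*\omega(0)|=\|\omega\|_x$.

3) The morphism $\phi$ is injective.}

\medskip
{\em Proof.} Let $\partial$ be the family given by Proposition 1.3, and let $\Phi$ be the homomorphism attached to it by Theorem 2.2.

\pg{2.3.1} {\em Proof of 1) and 2).} For every $\rho<1$, the map $f\mapsto\Phi(f(x))$ is a bounded homomorphism from $\mathscr O(X)$ to the algebra of the closed polydisc of radius $\rho$ over $L$. These homomorphisms define $\phi$. At every point of the open polydisc the constant term of $\phi^*f$ dominates, so $|\phi^*f|=|f(x)|$ there. This proves 1). By construction $\phi^*\omega(0)=\omega(\partial)$, which proves 2).

\pg{2.3.2} {\em Proof of 3).} We may assume that $s>0$. Fix $0<\rho<1$, and choose $\omega\in\bigwedge^s\Omega_{\hres(x)/k}$ with $\|\omega\|>0$. Write it as a sum of terms $a\,db_1\wedge\cdots\wedge db_s$ of size $<\|\omega\|/\rho$. Since $|\omega(\partial)|=\|\omega\|$, one of these terms satisfies $|a\det(\partial_ib_j)|\geq\|\omega\|$. For this term the $b_j$ are non-zero, the matrix $A=(\partial_ib_j/b_j)_{j,i}$ has entries in $L^\circ$, and $|\det A|>\rho$.

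These properties survive a small perturbation of the $b_j$. We may therefore assume that $b_j=f_j(x)$, where $f_j$ is an analytic function near $x$. The series $h_j=\phi^*f_j/b_j-1$ have coefficients in $L^\circ$, no constant term, and linear part $A$. Thus $A^{-1}h$ is the sum of $T$ and of terms of degree $\geq2$ whose coefficients are bounded by $|\det A|^{-1}<\rho^{-1}$. It is consequently an automorphism of the closed polydisc of radius $\rho$. Since it factors through $\phi$, the morphism $\phi$ is injective on that polydisc.~$\Box$

\section{Descent to the ground field}

\pg{3.1} The field $k$ is still algebraically closed and non-trivially valued. Let $U$ be a chart over $k$, with the notation of (0.5), and let
$$\omega_i=\sum_Ja_{iJ}\,dZ_J\qquad(1\leq i\leq r)$$
be algebraic pluriforms on $U$. Here the $dZ_J$ are the elements of the standard basis built from $dZ_1,\ldots,dZ_n$. We assume that the $F_j$ and the $a_{iJ}$ belong to $k^\circ[Z]$. We fix positive real numbers $c_1,\ldots,c_r$ and set $\eta=\min(1,c_1,\ldots,c_r)$.

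Let $L$ be a complete extension of $k$ and let $z\in L\langle T_1,\ldots,T_s\rangle^N$. Whether or not $F(z)=0$, we set $z^*\omega_i=\sum a_{iJ}(z)\,dz_J$. We say that $z$ is an {\em approximate polydisc} over $L$ if the following conditions hold, all norms being Gauss norms:

\medskip
(A) $\|z\|\leq1$;

(B) $\|\Delta(z)-\Delta(z(0))\|<|\Delta(z(0))|$;

(C) $\|F(z)\|<\eta\,|\Delta(z(0))|^2$;

(D) $|z^*\omega_i(0)|>c_i$ for all $i$.

\pg{3.1.1} The coordinates of $z^*\omega_i(0)$ are polynomials over $k^\circ$ in the coefficients of $z$. Hence, if $z$ and $z'$ satisfy (A),
$$|z^*\omega_i(0)-z'^*\omega_i(0)|\leq\|z-z'\|.$$
Conditions (B), (C) and (D) define an open subset of the unit ball of $L\langle T\rangle^N$.

\pg{3.2} {\bf Proposition.} {\em Assume that there is a point $x\in U^\circ$ with $\|\omega_i\|_x>c_i$ for all $i$. Then there is an approximate polydisc $z$ over $k$ whose components are polynomials. If $|Z_j(x)|<1$ for all $j$, one can moreover require that $\|z\|<1$.}

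\medskip
{\em Proof.} Apply Theorem 2.3 to the point $x$ of $U^\circ$ and to a full extension $L$ of $\hres(x)$. For $\lambda\in L$ with $0<|\lambda|<1$, set
$$z_j(T)=(\phi^*Z_j)(\lambda T)\in L\langle T\rangle.$$
By part 1) of that theorem, $\|z_j\|=|Z_j(x)|$, which gives (A). The same part shows that $\Delta(z)$ has constant term $\Delta(x)\neq0$ and that its other coefficients are bounded by $|\lambda\Delta(x)|$, which gives (B). Condition (C) holds because $F(z)=0$. If $\omega_i$ has weight $m_i$, then $|z^*\omega_i(0)|=|\lambda|^{m_i}\|\omega_i\|_x$ by part 2). So (D) holds when $|\lambda|$ is close enough to $1$.

By (3.1.1), a truncation of $z$ of sufficiently large degree is still an approximate polydisc over $L$. Since $|k^*|$ is dense, it satisfies (C) and (D) even after $\eta$ is replaced by a slightly smaller element of $|k^*|$, and each $c_i$ by a slightly larger one. For polynomials of a given degree, conditions (A)--(D) so modified amount to a finite disjunction of finite systems of inequalities over $k$ in the coefficients of $z$. The same is true if (A) is made strict. One of these systems has a solution in $L$, hence in $k$ by (0.3)~a).~$\Box$

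\pg{3.3} {\bf Proposition.} {\em Assume that there is an approximate polydisc $z\in k[T_1,\ldots,T_s]^N$. Then there is a morphism $\psi:\DD_k^{s+n}\to U^\circ$ which sends the Gauss point to a divisorial point $y$, and such that
$$\|\omega_i\|_y\geq|\psi^*\omega_i(0)|>c_i\quad\text{for all }i.$$}

{\em Proof.} We thicken $z$, and then correct it.

\pg{3.3.1} {\em Thickening.} Introduce new variables $T_{s+1},\ldots,T_{s+n}$. For $1\leq j\leq n$, replace $z_j$ by $z_j+\pi T_{s+j}$, where $\pi\in k^*$. By (3.1.1), the result is an approximate polydisc in $s+n$ variables if $|\pi|$ is small enough. From now on $T$ denotes all $s+n$ variables. We have
$$k(T)=k(z_1,\ldots,z_n,T_1,\ldots,T_s).$$

\pg{3.3.2} {\em Newton's method.} Set $R=k^\circ\langle T\rangle$ and $\delta=\Delta(z(0))$, a non-zero element of $k^\circ$. Let $M$ be the matrix $(\partial F_i/\partial Z_{n+j})(z)$. By (B), its determinant is the product of $\delta$ and a unit of $R$. So $\delta M^{-1}$ has entries in $R$. For $w\in R^e$, Taylor's formula gives
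$$F(z+(0,\delta w))=F(z)+\delta Mw+\delta^2Q(w),$$
where the components of $Q$ are polynomials over $R$ without terms of degree $\leq1$. The left-hand side vanishes if and only if
$$w=-\delta M^{-1}\bigl(\delta^{-2}F(z)+Q(w)\bigr).$$
Set $\rho=\|\delta^{-2}F(z)\|$. By (C), $\rho<\eta\leq1$. The right-hand side of the last equation maps the ball $\|w\|\leq\rho$ to itself and is $\rho$-Lipschitz on it, so it has a fixed point.

We obtain $z'\in R^N$ such that $F(z')=0$, $\|z'-z\|<\eta$, and $z'_j=z_j$ for $j\leq n$. It defines a morphism $\psi:\DD^{s+n}_k\to U^\circ$. Since $\eta\leq c_i$, condition (D) and (3.1.1) give $|\psi^*\omega_i(0)|>c_i$.

\pg{3.3.3} {\em The image of the Gauss point.} Call it $y$. The inequality $\|\omega_i\|_y\geq|\psi^*\omega_i(0)|$ is (0.9). The field $\hres(y)$ contains $E=k(z_1,\ldots,z_n)$, with the restriction of the Gauss norm of $k(T)$. The residue field of $k(T)$ has transcendence degree $s+n$ over $\widetilde k$. By (3.3.1) and (0.1), its transcendence degree over $\widetilde E$ is at most $s$. Hence $\widetilde E$ has transcendence degree at least $n$ over $\widetilde k$. As $U^\circ$ is of pure dimension $n$, the point $y$ is divisorial.~$\Box$

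\section{Approximation by divisorial points}

\pg{4.1} {\bf Proposition.} {\em Assume that $k$ is algebraically closed and non-trivially valued. Let $x$ be a point of a quasi-smooth, strictly $k$-analytic space $X$. Let $\omega_1,\ldots,\omega_r$ be pluriforms on $X$, and let $c_1,\ldots,c_r$ be real numbers with $0<c_i<\|\omega_i\|_x$. There is a morphism $\psi$ from a closed unit polydisc over $k$ to $X$ which sends the Gauss point to a divisorial point $y$, and such that $\|\omega_i\|_y\geq|\psi^*\omega_i(0)|>c_i$ for all $i$.}

\medskip
{\em Proof.} By Lemma 0.6 we may assume that $X=U^\circ$ for a chart $U$. Write $\omega_i=\sum a_{iJ}\,dZ_J$, where the $a_{iJ}$ are analytic functions on $U^\circ$.

We have $\|dZ_J\|_x\leq1$, and $|\psi^*dZ_J(0)|\leq1$ for every morphism $\psi$ from a closed unit polydisc to $U^\circ$. Changing the $a_{iJ}$ by functions of supremum norm $<c_i$ therefore affects neither the hypothesis nor the inequality $|\psi^*\omega_i(0)|>c_i$. The remaining inequality always holds, by (0.9). So we may assume that the $a_{iJ}$ are polynomials.

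Multiplying the $F_j$ and the $\omega_i$ by suitable scalars, and rescaling the $c_i$ accordingly, we are in the situation of (3.1). Propositions 3.2 and 3.3 now give the result.~$\Box$

\pg{4.2} {\bf Theorem.} {\em Let $k$ be arbitrary. Let $X$ be a quasi-smooth, $\Gamma$-strict $k$-analytic space, let $x\in X$, let $\omega_1,\ldots,\omega_r$ be pluriforms on $X$, and let $\epsilon>0$. Every $\Gamma$-strict analytic domain $V$ of $X$ containing $x$ contains a $\Gamma$-divisorial point $y$ such that
$$\bigl|\,\|\omega_i\|_y-\|\omega_i\|_x\,\bigr|<\epsilon\quad\text{for all }i.$$}

{\em Proof.} By upper semicontinuity and (0.4), we may shrink $V$ so that it is a $\Gamma$-strict affinoid domain of pure dimension $n$ on which $\|\omega_i\|<\|\omega_i\|_x+\epsilon$ for all $i$. Only the lower bounds remain. They are automatic when $\|\omega_i\|_x=0$, so we discard these indices. For the others we choose $c_i>0$ with $\|\omega_i\|_x-\epsilon<c_i<\|\omega_i\|_x$.

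\pg{4.2.1} {\em Construction of $y$.} Choose $\gamma=(\gamma_1,\ldots,\gamma_g)$ for $V$ as in (0.4), and let $C$ be a completed algebraic closure of $k_\gamma$. The space $V_C$ is quasi-smooth and strictly affinoid. By part 2) of Proposition 1.4, it has a point at which each $\omega_i$ has seminorm $\|\omega_i\|_x$. By Proposition 4.1, it has a divisorial point $y'$ with $\|\omega_i\|_{y'}>c_i$ for all $i$. Let $y$ be the image of $y'$ in $V$. Part 1) of Proposition 1.4 gives $\|\omega_i\|_y>c_i$.

\pg{4.2.2} {\em The point $y$ is $\Gamma$-divisorial.} As $y'$ is divisorial,
$$|\hres(y)^*|\subset|\hres(y')^*|=|C^*|\subset\sqrt{\Gamma\cdot|k^*|}.$$
Moreover $d(\hres(y')/k)=n+g$. The field $\hres(y')$ has a dense subfield which is algebraic over $\hres(y)(u_1,\ldots,u_g)$, so $d(\hres(y')/\hres(y))\leq g$. It follows that $d(\hres(y)/k)\geq n$, as required.~$\Box$

\medskip
Taking for $V$ the open neighbourhoods of $x$, we obtain $(*)$. In other words, $\|\omega\|$ is the smallest upper semicontinuous function on $X$ with the given values at the $\Gamma$-divisorial points.

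\pg{4.3} {\bf Theorem.} {\em Assume that $k$ is algebraically closed and non-trivially valued. Let $\omega$ be a pluriform on a non-empty, compact, quasi-smooth, strictly $k$-analytic space $X$. Then
$$\max_{x\in X}\|\omega\|_x=\sup_\psi|\psi^*\omega(0)|,$$
where $\psi$ runs through the $k$-morphisms from closed unit polydiscs to $X$. If $X$ is of pure dimension $n$ and $\omega$ is pluricanonical, polydiscs of dimension $n$ suffice.}

\medskip
{\em Proof.} The maximum exists by upper semicontinuity. It is at least the supremum by (0.9), and at most the supremum by Proposition 4.1.

Assume that $\omega$ is pluricanonical, and let $\psi:\DD^s_k\to X$ be such that $\psi^*\omega(0)\neq0$. Near $\psi(0)$, write $\omega=a\,(df_1\wedge\cdots\wedge df_n)^l$. Then $|\psi^*\omega(0)|=|a(\psi(0))|\,\mu^l$, where $\mu$ is the largest absolute value of an $n\times n$ minor of the Jacobian matrix of $f\circ\psi$ at $0$. Restricting $\psi$ to the $n$ variables of such a largest minor does not change this number.~$\Box$

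\section{Log discrepancies and families}

\subsection*{The log discrepancy of a real valuation}

\pg{5.1} Let $k$ be an algebraically closed field of any characteristic, with the trivial absolute value. Let $Y$ be a normal, irreducible affine $k$-variety of dimension $n\geq1$. Assume that $\mathscr O_Y(lK_Y)$ is generated by a pluricanonical form $\omega$ for some $l\geq1$. Every $\QQ$-Gorenstein variety is locally of this kind.

Let ${\rm Val}_Y$ be the set of non-trivial valuations $v:k(Y)^*\to\RR$ which are non-negative on $\mathscr O(Y)$, with the topology of pointwise convergence. Such a valuation is called {\em divisorial} if it equals $c\cdot{\rm ord}_E$, where $c>0$ and $E$ is a prime divisor on a normal birational model of $Y$. Its log discrepancy is then
$$A_Y(c\cdot{\rm ord}_E)=c\,\bigl(1+l^{-1}{\rm ord}_E(\omega)\bigr).$$
For $f\in(k(Y)^*)^n$ we write $\dlog f=\frac{df_1}{f_1}\wedge\cdots\wedge\frac{df_n}{f_n}$.

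\pg{5.2} {\bf Theorem.} {\em For every $v\in{\rm Val}_Y$ one has, in $\RR\cup\{+\infty\}$,
$$\liminf_{w\to v,\ w\ {\rm divisorial}}A_Y(w)=\sup_{\dlog f\neq0}\ \frac1l\,v\!\left(\frac{\omega}{(\dlog f)^l}\right).$$}

{\em Proof.} Denote the right-hand side by $A(v)$. Being a supremum of continuous functions, $A$ is lower semicontinuous.

\pg{5.2.1} {\em One has $A=A_Y$ on divisorial valuations.} A form $\dlog f$ has at most a simple pole along a prime divisor $E$. It has exactly a simple pole if $f_1$ is a local equation of $E$ and $f_2,\ldots,f_n$ lift a separating transcendence basis of $k(E)$ over $k$. This proves the claim. By lower semicontinuity, the lower limit in the theorem is at least $A(v)$.

\pg{5.2.2} {\em Comparison with the K\"ahler seminorm.} Let $x$ be the point of $Y\an$ defined by the absolute value $\exp(-v)$. By (0.7.1), $\|\omega\|_x$ can be computed in the $l$-canonical forms of $k(Y)/k$, which form a line. If $\omega$ is a sum of decomposable terms, one of them is $c\,\omega$ with $|c|\geq1$. Dividing it by $c$ expresses $\omega$ as a single term of no larger size, which we write $a\prod_{i=1}^l\dlog f^{(i)}$. Its size $|a|$ is the geometric mean of the numbers $|\omega/(\dlog f^{(i)})^l|$. Therefore
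$$\|\omega\|_x=\inf_{\dlog f\neq0}|\omega/(\dlog f)^l|=\exp(-lA(v)).$$

\pg{5.2.3} {\em Conclusion.} Take for $\Gamma$ an infinite cyclic subgroup of $\RR^*_+$. The points of $Y\an$ at which all regular functions have absolute value $\leq1$ form a $\Gamma$-strict affinoid space. Let $X$ be its open subset lying over the smooth locus of $Y$. It is quasi-smooth and $\Gamma$-strict, and it contains $x$.

A $\Gamma$-divisorial point of $X$ is an Abhyankar valuation of $k(Y)$ of rational rank at most $1$. If it is close enough to $x$ it is non-trivial, and it is then divisorial by Zariski's lemma (\cite{km}, lemma~2.45). By Theorem 4.2 and (5.2.2), there is a net of divisorial valuations $w$ tending to $v$ along which $A_Y(w)$ tends to $A(v)$.~$\Box$

\pg{5.3} {\em Remark.} Assume that ${\rm char}\,k=p>0$, that $Y$ is smooth and that $l=1$. Let $\mathsf C$ be the Cartier operator, and set $\theta(g)=\mathsf C(g\omega)/\omega$ for $g\in k(Y)$. Canton's definition is modelled on the formula
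$$A(v)=\sup_{\theta(g)=1}\frac{v(g)}{p-1},$$
which is due to Cascini, Musta\c t\u a and Schwede when $v$ is divisorial (see the introduction of \cite{can}). It holds for every $v\in{\rm Val}_Y$. Indeed, the inequality $\geq$ follows from the divisorial case and Theorem 5.2. For the converse, let $h=\dlog f/\omega$ be non-zero. Since $\mathsf C$ fixes $\dlog f$, we have $\theta(h)=h$. So $g=h^{1-p}$ satisfies $\theta(g)=1$ and $v(g)/(p-1)=v(\omega/\dlog f)$.

\subsection*{Continuity in families}

\pg{5.4} {\bf Theorem.} {\em Assume that $|k^*|\neq\{1\}$. Let $\mathscr X\to S$ be a smooth, proper and surjective morphism of $k$-schemes of finite type, and let $\omega$ be a section of ${\rm Sym}^l(\bigwedge^q\Omega_{\mathscr X/S})$. For $\sigma\in S\an$, let $\nu(\sigma)$ be the maximum of $\|\omega\|$ on the $\hres(\sigma)$-analytic space $\mathscr X\an_\sigma$. Then $\nu$ is continuous on $S\an$.}

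\medskip
{\em Proof.} For $x\in\mathscr X\an$, we write $\|\omega\|_x$ for the seminorm computed in the fibre through $x$. Fix $\sigma\in S\an$. Let $\kappa$ be the residue field of the underlying point of $S$, let $C$ be a completed algebraic closure of $\hres(\sigma)$, and let $\kappa^a$ be the algebraic closure of $\kappa$ in $C$. It is dense in $C$.

\pg{5.4.1} {\em Spreading out constants.} Let $\kappa'\subset\kappa^a$ be a finite extension of $\kappa$. Write it as a tower of simple extensions and lift the minimal polynomials. After shrinking $S$, this gives a finite flat morphism $S'\to S$ whose fibre over the given point is ${\rm Spec}\;\kappa'$. The inclusion $\kappa'\subset C$ defines a point of $S'^{\,\rm an}$ above $\sigma$.

The maps $S'^{\,\rm an}\to S\an$ and $\mathscr X_{S'}\an\to\mathscr X\an$ are finite and flat, hence open (\cite{ber2}, \S 3.2). The functions $\nu$ and $\|\omega\|$ are compatible with them, since they depend only on the geometric fibres. To prove a semicontinuity property at $\sigma$, or at a point above it, we may therefore replace $S$ by $S'$. Shrinking again, we may assume that finitely many given elements of $\kappa^a$ are values of regular functions on $S$.

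\pg{5.4.2} {\em Upper semicontinuity.} Let $x$ be a point above $\sigma$ with $\|\omega\|_x<c$, and let $\bar x$ be a point above $x$ in the fibre over $C$. Let $R$ be the local ring of the scheme $\mathscr X_{\kappa^a}$ at the point induced by $\bar x$, and let $E$ be its residue field, which is dense in $\hres(\bar x)$.

By (0.7.1), the image of $\omega$ in the pluriforms of $E/\kappa^a$ is a sum of decomposable terms of size $<c$. Lift these terms to $R$. The kernel of the map from the pluriforms of $R/\kappa^a$ to those of $E/\kappa^a$ consists of sums of decomposable terms in which one entry lies in the maximal ideal. Such terms have size $0$ at $\bar x$. Hence, over $R$, the form $\omega$ is a sum of decomposable terms of size $<c$ at $\bar x$.

By (5.4.1) we may assume that all their entries extend to regular functions on a chart of $\mathscr X$ over $S$ whose analytification contains $x$. The difference between $\omega$ and the sum of the extended terms is $\sum e_J\,dZ_J$ with $e_J(x)=0$. On this chart, $\omega$ is thus a finite sum of decomposable terms whose sizes are continuous functions, all $<c$ at $x$. It follows that $\|\omega\|<c$ near $x$.

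So $\|\omega\|$ is upper semicontinuous on $\mathscr X\an$. The set $\{\nu\geq c\}$ is the image of the closed set $\{\|\omega\|\geq c\}$ under the proper map $\mathscr X\an\to S\an$, and is therefore closed.

\pg{5.4.3} {\em Lower semicontinuity.} Assume that $\nu(\sigma)>c>0$, and choose $x$ above $\sigma$ with $\|\omega\|_x>c$. We may assume that $S$ is affine. Choose a chart $U$ of $\mathscr X$ over $S$ with $x\in U\an$, and write $\omega=\sum a_J\,dZ_J$ on it, with polynomial coefficients. Multiply the $Z_j$, the $F_j$ and $\omega$ by elements of $k^*$, and rescale $c$ accordingly. We can arrange that $|Z_j(x)|<1$ for all $j$, and that all coefficients of the $F_j$ and of the $a_J$ have absolute value $<1$ at $\sigma$.

By Proposition 3.2, the chart $U_C$ has an approximate polydisc $z$ for $\omega$ and $c$, with polynomial components and with $\|z\|<1$. By (3.1.1) we may take its coefficients in $\kappa^a$. By (5.4.1) we may then assume that they are regular functions on $S$.

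The bounds on the coefficients of the $F_j$ and of the $a_J$, the bound $\|z\|<1$, and conditions (B), (C) and (D) are now finitely many strict inequalities between continuous functions on $S\an$. They hold at $\sigma$, hence at every point $\tau$ of a neighbourhood of $\sigma$. Proposition 3.3, applied over a completed algebraic closure of $\hres(\tau)$, gives $\nu(\tau)>c$.~$\Box$

\end{document}
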